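\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewenvironment{proof}{{\bfseries Proof.}}{\qed}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\def\e{\medskip}
\def\defn{\noindent{\bf Definition. }}
\def\kb{\overline{K}}
\def\vb{\bar{v}}
\def\gq{\Gamma_\Q}
\def\gr{\mathcal{G}}
\def\oo{\mathcal{O}}
\def\rr{\mathcal{L}}
\def\mm{\mathcal{M}}
\def\inn{\operatorname{in}}
\def\ga{\gamma}
\def\dta{\delta}
\def\ep{\epsilon}

\title[Exceptional leaves of valuative trees]{Exceptional leaves of the valuative tree of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(K,v)$ be a henselian valued field and $F/K$ a function field in one variable, of genus $g$ and index $\dta$. If $F=K(x)$, key polynomials show that every valuation-algebraic extension $\mu$ of $v$ to $F$ is a limit of closed points whose value groups and residue fields embed in those of $\mu$. We prove that this holds on every curve as soon as $e(\mu/v)f(\mu/v)\ge g+\dta$. If $K$ is defectless, the valuations for which it fails satisfy $\sum e(\mu/v)f(\mu/v)\le g+\dta-1$. The rank and the characteristic are arbitrary.

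In positive characteristic, we deduce that henselian rationality holds over every henselian defectless field, with finitely many exceptions on each curve. We also obtain the existential Ax--Kochen--Ershov principle for extensions of transcendence defect at most one, in any dimension, over all models of the theory of $\F_q((t))$ and over all Hahn fields of finite degree of imperfection.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a nontrivially valued field. The extensions of $v$ to $K[x]$ form a tree, described by the key polynomials of MacLane and Vaqui\'e \cite{mcla,Vaq}. Nart proved that this tree does not change when $K$ is replaced by its henselization \cite{Nart}, so let us assume that $K$ is henselian.

The finite leaves of the tree are the closed points of the line. The infinite leaves are the valuations $\mu$ whose graded algebra $\gr_\mu$ is algebraic over the graded algebra $\gr_K$ of $v$. The roots of the key polynomials approximate an infinite leaf $\mu$ without creating any value or residue that $\mu$ does not already have. Thus, a transcendental element may be traded for an algebraic one at no cost in ramification.

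Local uniformization and the model theory of valued fields proceed by induction on the transcendence degree, and there one needs this trade on arbitrary curves. The usual tool is Kuhlmann's henselian rationality theorem, which reduces a curve to a line \cite{K19}. It requires a separably tame base field, and so it excludes fields like $\F_p((t))$. In this paper, we treat arbitrary curves over arbitrary henselian fields.

Let $F/K$ be a function field in one variable. Degrees and dimensions are taken over $K$. The \emph{index} $\dta$ is the least positive degree of a divisor. The \emph{genus} $g$ is the least integer such that $\dim \rr(G)\ge\deg G+1-g$ for all divisors $G$. An extension $\mu$ of $v$ to $F$ is \emph{valuation-algebraic} if $\mu(F^*)/v(K^*)$ is torsion and the residue field extension is algebraic. The residue field $K(P)$ of a place $P$ of $F/K$ carries a unique extension of $v$.\e

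\defn A valuation-algebraic $\mu$ is \emph{ordinary} if for every finite set $S\subset F^*$ there exist a place $P$ of $F/K$, which is not a zero or a pole of any $h\in S$, and an embedding of graded $\gr_K$-algebras $\iota\colon\gr_{K(P)}\to\gr_\mu$, such that
$$
\iota(\inn h(P))=\inn_\mu h\quad\mbox{ for all }h\in S.
$$
Otherwise, we say that $\mu$ is \emph{exceptional}.\e

\noindent{\bf Theorem A. }{\it Let $K$ be henselian, and let $F/K$ have genus $g$ and index $\dta$.
\begin{enumerate}
\item[(i)] Every exceptional valuation $\mu$ satisfies $e(\mu/v)f(\mu/v)\le g+\dta-1$.
\item[(ii)] If $K$ is defectless, then the sum over all exceptional valuations satisfies
$$
\sum\nolimits_\mu e(\mu/v)f(\mu/v)\le g+\dta-1.
$$
\end{enumerate}}

For the line, the bound is zero. For a conic without rational points it is one, and this value is attained (Section \ref{subsecSharp}).

Let us call a valued field $k$ of characteristic $p>0$ \emph{elementarily maximal} if $[k:k^p]<\infty$ and $k$ is elementarily equivalent, as a valued field, to a maximal one. Examples are all models of the theory of $\F_q((t))$, and all Hahn fields of finite degree of imperfection, such as $\F_p(u)((t^{\Q}))$. These fields are henselian and defectless.\e

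\noindent{\bf Theorem B. }{\it Let $K$ be henselian and defectless, of characteristic $p>0$.
\begin{enumerate}
\item[(i)] An immediate extension $\mu$ of $v$ to $F$ is ordinary if and only if it is henselian rational; that is, $F^h=K(x)^h$ for some $x\in F$. Hence, at most $g+\dta-1$ immediate extensions fail to be henselian rational.
\item[(ii)] If $K$ is the henselization of an Abhyankar function field over an elementarily maximal field, then all immediate extensions of $v$ to $F$ are henselian rational.
\end{enumerate}}

We write $\prec_\exists$ for existential closedness, and $vL$, $Lv$ for the value group and residue field of a valued field $L$.\e

\noindent{\bf Theorem C. }{\it Let $K$ be elementarily maximal, and let $F/K$ be a finitely generated extension of valued fields with $vK\prec_\exists vF$ and $Kv\prec_\exists Fv$. If $F/K$ has transcendence defect at most one, then $(K,v)\prec_\exists(F,v)$.

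More generally, the conclusion holds if there is a chain $K\subset F_0\subset\cdots\subset F_m=F$ such that $F_0/K$ has transcendence defect at most one, each $F_i/F_{i-1}$ has transcendence degree one, and each $\gr_{F_i}$ is algebraic of infinite degree over $\gr_{F_{i-1}}$.}\e

Theorem C with no condition on the transcendence defect would imply that $\F_q((t))$ is model complete in the language of valued fields with a constant for $t$. We do not reach this goal, and we make no claim about decidability. What remains untreated is an exceptional valuation over a base field which has transcendence defect itself.

The closest earlier results are due to Kuhlmann. He proved the conclusion of Theorem C for tame fields, and for extensions of transcendence defect zero of henselian defectless fields \cite{K16}. His example in \cite{K01} shows that the latter result fails in transcendence defect one. For other work on henselian rationality, under tameness or perfectness assumptions, see \cite{Tem,DL,DG}; for Ax--Kochen--Ershov principles over deeply ramified fields, see \cite{JS}. The existential theory of $\F_q((t))$ with a constant for $t$ is treated in \cite{ADF} under a consequence of local uniformization, and there are related unconditional results in \cite{AF,KK26}. We assume no form of resolution of singularities.

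Theorem A is a counterpart, for infinite leaves, of the genus inequality of Green, Matignon and Pop for residually transcendental valuations \cite{GMP}. In the proof of Theorem B, the appearance of additive polynomials goes back to Kaplansky \cite{Kap}, and their role as an obstruction to \cite{K01,DK}. We also use the well-known fact that Cartier operators contract pole orders, as in \cite{And}.

Section \ref{secDiscs} constructs a basis of discs around a valuation. Theorems A, B and C are proved in Sections \ref{secGenus}, \ref{secImm} and \ref{secEC}, respectively.

\section{Discs around a valuation}\label{secDiscs}

\subsection{Graded algebras and valuation bases}
For a valued field $L$, let $\gr_L$ be its graded algebra and $\inn\colon L\to\gr_L$ the initial term mapping. All nonzero homogeneous elements of $\gr_L$ are units, so graded $\gr_L$-modules are free. For an extension $L/K$ we have $[\gr_L:\gr_K]=e(L/K)f(L/K)$.

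A valued $K$-vector space $(V,\omega)$ has a graded $\gr_K$-module $\gr_V$. Nonzero vectors $w_1,\dots,w_n$ are \emph{valuation independent} if
$$
\omega\left(\sum c_iw_i\right)=\min\{v(c_i)+\omega(w_i)\}\quad\mbox{ for all }c_i\in K;
$$
equivalently, if their initial terms are independent over $\gr_K$. A finite-dimensional $V$ is \emph{split} if it has a valuation independent basis, called a \emph{valuation basis}. We use the following standard facts \cite{CKR}.
\begin{itemize}
\item Subspaces of a split space are split, and any valuation independent family in a split space extends to a valuation basis.
\item A henselian field is defectless if and only if all its finite extensions are split.
\end{itemize}

The \emph{transcendence defect} of a finitely generated extension $L/K$ is
$$
\operatorname{trdeg}(L/K)-\dim_\Q\left((vL/vK)\otimes\Q\right)-\operatorname{trdeg}(Lv/Kv).
$$
It is non-negative and additive in towers. If it vanishes, $L/K$ is an \emph{Abhyankar function field}. By the generalized stability theorem, an Abhyankar function field over a defectless field is defectless, and so is its henselization \cite{K10}.

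\subsection{Parametrization}\label{subsecParam}
Let $K$ be henselian, $\kb$ an algebraic closure, $\vb$ the extension of $v$ to $\kb$, and $\gq$ its value group. For $c\in\kb$ and $\rho\in\gq$, denote
$$
B(c,\rho)=\{b\in\kb\mid\vb(b-c)\ge\rho\},\qquad B^\circ(c,\rho)=\{b\in\kb\mid\vb(b-c)>\rho\}.
$$

Let $\mu$ be a valuation-algebraic extension of $v$ to $F$. Fix a compositum $F^+=F\kb$ and an extension of $\mu$ to $F^+$, still denoted $\mu$. Then $F^+/\kb$ is immediate, so that $\gr_\mu=\gr_F\subset\gr_{\kb}$.

A \emph{point} is a place $a$ of $F^+/\kb$. It lies over a place $P_a$ of $F/K$, whose residue field is a subfield $K(a)\subset\kb$. We write $\deg a=[K(a):K]$.

By henselian rationality over algebraically closed fields \cite{K19}, there is $y\in F^+$ with $F^+\subset\kb(y)^h$. The valuation ring of $F^+$ is then a localization of a standard \'etale algebra over that of $\kb(y)$ \cite[Ch. V, X]{Ray}. Thus, $F^+=\kb(y,z)$, where the minimal polynomial $\Phi\in\oo_{\kb(y)}[Z]$ of $z$ satisfies $\mu(\Phi'(z))=0$. After subtracting a constant, we may assume that $\mu(z)>0$.

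Since $\kb(y)/\kb$ is immediate, the set
$$
I=\{\mu(y-c)\mid c\in\kb\}
$$
is an initial segment of $\gq$ without a maximum. The balls $B(c,\rho)$ with $\mu(y-c)\ge\rho$ will be called \emph{balls around $y$}. They form a chain with empty intersection. By factoring into linear factors, we see that each $h\in\kb(y)^*$ satisfies $\inn h(b)=\inn_\mu h$ for all $b$ in a sufficiently small ball around $y$.

Apply this to the coefficients of $\Phi$. We obtain a ball $B_0$ around $y$ such that, for all $b\in B_0$, the specialization of $\Phi$ at $y=b$ has integral coefficients and $0$ is a simple root of its reduction. Let $z(b)$ be its unique root of positive value. Then $(b,z(b))$ determines a point $s(b)$, at which $y-b$ is a local parameter.

Finally, fix a divisor $G_0$ of $F/K$ of degree $\dta$. After shrinking $B_0$, we may assume that no point of $s(B_0)$ lies over the support of $G_0$.

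Below we use that the theory of algebraically closed nontrivially valued fields eliminates quantifiers, and is complete once both characteristics are fixed \cite{Rob}.

\begin{lemma}\label{limit}
For every nonzero $h\in F^+$, there is a ball $B$ around $y$ such that $\inn h(a)=\inn_\mu h$ for all $a\in s(B)$.
\end{lemma}

\begin{proof}
Write $h$ as a polynomial in $z$ over $\kb(y)$, and take $w\in\kb$ with $\inn w=\inn_\mu h$. The condition $\vb(h(b,z(b))-w)>\vb(w)$ is a formula in $b$ with parameters in $\kb$. It is satisfied by $b=y$ in an algebraic closure of $F^+$. It is equivalent to a boolean combination of conditions $\vb(h_1(b))\le\vb(h_2(b))$, for polynomials $h_1,h_2$. Each of these has the same truth value at $y$ and on all small balls around $y$.
\end{proof}\e

Let $\partial_j$, $j\ge0$, be the Hasse derivatives of $F^+/\kb$ with respect to $y$.

\begin{lemma}\label{weier}
For each $h\in F^+\setminus\kb$ there is an integer $N$ with the following property. Let $B(c,\rho)\subset B_0$ be a ball such that $h$ has no pole in $s(B(c,\rho))$. Denote
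$$
a=s(c),\qquad \ga_j=\vb(\partial_jh(a))+j\rho,\qquad \ga=\min\{\ga_1,\dots,\ga_N\}.
$$
\begin{enumerate}
\item[(i)] $\ga<\ga_j$ for all $j>N$.
\item[(ii)] $h\circ s$ maps $B(c,\rho)$ onto $B(h(a),\ga)$, and $B^\circ(c,\rho)$ onto $B^\circ(h(a),\ga)$.
\item[(iii)] If $\ga_1<\ga_j$ for $1<j\le N$, then $h\circ s$ is injective on $B(c,\rho)$. This remains true over any algebraically closed valued extension of $\kb$.
\end{enumerate}
The same $N$ works for all nonconstant $h$ in a given finite-dimensional space.
\end{lemma}

\begin{proof}
Write $h=R(y,z)/Q(y)$ with $R$, $Q$ polynomials. Let $N$ be a B\'ezout bound for the number of zeros of $h-h(a)$, depending only on the degrees of the polynomials occurring in $R$, $Q$ and $\Phi$. For fixed degrees and fixed $j$, the assumptions on $B_0$ and each of the assertions are first-order in the coefficients. Hence, we may assume that $\kb$ is complete of rank one.

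By Hensel's lemma in the Tate algebra of $B_0$, the function $z(b)$ is a convergent power series. Thus, $h\circ s$ is meromorphic without poles on $B(c,\rho)$, and it is the sum of its Taylor series $\sum_j\partial_jh(a)(b-c)^j$. By Weierstrass preparation, the largest $j\ge1$ for which $\ga_j$ is minimal is the number of zeros of $h\circ s-h(a)$ in the ball. This proves (i). Items (ii) and (iii) follow from the Newton polygons of the series $h\circ s-w$, for constants $w$.
\end{proof}\e

\defn A \emph{disc} of $\mu$ is a set $D=s(B^\circ(c,\rho))$, where $\mu(y-c)>\rho$ and $B(c,\rho)\subset B_0$. A \emph{unit} on $D$ is an element of $F^*$ with no zeros and no poles in $D$.\e

The discs of $\mu$ are cofinal with the sets $s(B)$, for $B$ a ball around $y$.

\begin{lemma}\label{units}
If $h$ is a unit on $D$, then $\inn h(a)=\inn_\mu h$ for all $a\in D$.
\end{lemma}

\begin{proof}
We may assume that $h$ is not constant. Any two points of $B^\circ(c,\rho)$ lie in a closed ball contained in it. By Lemma \ref{weier}, $h\circ s$ maps this closed ball onto a ball not containing $0$. Thus, $\inn h(a)$ is constant on $D$, and Lemma \ref{limit} identifies the constant.
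\end{proof}\e

If two units have the same value and their initial terms do not cancel, Lemma \ref{units} shows that their sum is a unit. Hence, the initial terms of the units on $D$ are the nonzero homogeneous elements of a graded algebra $E_D\supset\gr_K$, in which they are invertible. By Lemmas \ref{limit} and \ref{units},
\begin{equation}\label{ED}
E_D\subset\gr_\mu\cap\gr_{K(a)}\ \mbox{ for all }a\in D,\qquad \bigcup\nolimits_DE_D=\gr_\mu.
\end{equation}

\section{The genus inequality}\label{secGenus}

To a disc $D$ we attach two integers:
$$
e(D)=[E_D:\gr_K],\qquad n(D)=\min\{\deg a\mid a\in D\}.
$$
Note that $\dta$ divides $n(D)$.

\begin{lemma}\label{half}
If $\mu$ is exceptional, then every sufficiently small disc $D$ of $\mu$ satisfies $E_D\ne\gr_{K(a)}$ for all $a\in D$. In particular, $2e(D)\le n(D)$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set for which the definition of ordinary valuation fails. On a small disc $D$, all elements of $S$ are units. If $E_D=\gr_{K(a)}$ for some $a\in D$, then $P_a$ and the inclusion $E_D\subset\gr_\mu$ satisfy the definition for $S$, by Lemma \ref{units}. This proves the first claim. Hence, $e(D)$ is a proper divisor of $[\gr_{K(a)}:\gr_K]\le\deg a$.
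\end{proof}

\subsection{Discs of large degree}
On the line, the polynomials of degree smaller than that of a key polynomial represent all elements of its stem field, and their initial terms are units. On a curve, the functions of small degree may miss part of the field, but their quotients do not.

\begin{proposition}\label{large}
Let $D$ be a disc with $n=n(D)>2(g+\dta-1)$, and take $a\in D$ of degree $n$. Then every element of $K(a)^*$ is the value at $a$ of a unit on $D$. In particular, $\gr_{K(a)}=E_D$.
\end{proposition}

\begin{proof}
Let $G$ be the multiple of $G_0$ of degree $n-\dta$. A nonzero $h\in\rr(G)$ has no poles in $D$. If it vanished at $b\in D$, then $P_b$ would occur in the effective divisor $\operatorname{div}(h)+G$, whose degree is smaller than $\deg b$. Thus, $h$ is a unit on $D$.

In particular, evaluation at $a$ is injective on $\rr(G)$. Its image $W\subset K(a)$ satisfies
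$$
\dim W\ge n-\dta+1-g>n/2.
$$
Hence, $W\cap cW\ne0$ for all $c\in K(a)^*$. Therefore, $c=h_1(a)/h_2(a)$ for some nonzero $h_1,h_2\in\rr(G)$, and $h_1/h_2$ is a unit on $D$.
\end{proof}\e

\noindent{\bf Proof of Theorem A (i). }Let $\mu$ be exceptional. By Lemma \ref{half} and Proposition \ref{large}, all small discs satisfy
$$
2e(D)\le n(D)\le 2(g+\dta-1).
$$
By (\ref{ED}), we get $[\gr_\mu:\gr_K]\le g+\dta-1$.\hfill{$\Box$}

\subsection{Counting exceptional valuations}
To vanish at a prescribed point of $D$ may impose as many as $n(D)$ linear conditions. To vanish somewhere in $D$ costs at most $e(D)$.

\begin{proposition}\label{zeros}
Suppose that $K$ is defectless. Let $D$ be a disc and $V=\rr(G)$, for $G$ a multiple of $G_0$. There is a subspace $V_D\subset V$, of codimension at most $e(D)$, all of whose elements have a zero in $D$.
\end{proposition}

\begin{proof}
Let $D=s(B^\circ(c,\rho))$ and $a=s(c)$. Take $N$ as in Lemma \ref{weier} for the space $V$, and define
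$$
\omega(h)=\min\{\vb(\partial_jh(a))+j\rho\mid0\le j\le N\},\qquad h\in V.
$$
The mapping $h\mapsto(\partial_jh(a))_{j}$ embeds $(V,\omega)$ isometrically into a sum of copies of a finite extension of $K$, with shifted valuations. Since $K$ is defectless, $(V,\omega)$ is split.

By Lemma \ref{weier} (ii), a nonzero $h\in V$ has a zero in $D$ if and only if $\vb(h(a))>\omega(h)$. Evaluation at $a$ induces a graded $\gr_K$-linear mapping $\gr_V\to\gr_{\kb}$. It kills $\inn_\omega h$ if $h$ has a zero in $D$, and it sends $\inn_\omega h$ to $\inn h(a)\in E_D$ otherwise. Hence, its kernel has rank at least $\dim V-e(D)$.

Let $V_D$ be spanned by lifts of a homogeneous basis of this kernel. These lifts are valuation independent. Thus, $V_D$ has the required dimension, and the initial term of any nonzero element of $V_D$ lies in the kernel.
\end{proof}\e

\noindent{\bf Proof of Theorem A (ii). }Since a divisor of degree $-\dta$ has no sections, we have $g+\dta-1\ge0$. Let $\mu_1,\dots,\mu_r$ be different exceptional valuations, with values in $\gq$. For each $i$, take a disc $D_i$ of $\mu_i$, using the same divisor $G_0$ in all cases. Denote $e_i=e(D_i)$ and $n_i=n(D_i)$. By item (i), (\ref{ED}) and Lemma \ref{half}, we may assume that
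$$
e_i=e(\mu_i/v)f(\mu_i/v),\qquad 2e_i\le n_i.
$$

For $i\ne j$, there is $h\in F^*$ with $\mu_i(h)\ne\mu_j(h)$. After shrinking the discs, $h$ is a unit on both of them. The value of $h(P)$ is then $\mu_i(h)$ at the places below $D_i$, and $\mu_j(h)$ at those below $D_j$. Thus, no place of $F/K$ lies below two of the discs.

Let $G$ be the multiple of $G_0$ of degree $\sum n_i-\dta$, and let $V=\rr(G)$. A nonzero $h\in\bigcap_iV_{D_i}$ would have a zero in each disc, so that $\operatorname{div}(h)+G$ would have degree at least $\sum n_i$. Hence, this intersection is zero, and
$$
\sum n_i-\dta+1-g\le\dim V\le\sum e_i.
$$
Therefore, $\sum e_i\le\sum(n_i-e_i)\le g+\dta-1$.\hfill{$\Box$}

\subsection{A case of equality}\label{subsecSharp}
Kuhlmann constructed in \cite{K01} a henselian defectless field $K\supset\F_2(t)$, with residue field $\F_2$ and $K=K^2\oplus tK^2$, and an element $\eta\in K$ with the following property. One can write
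$$
\eta=X^2-X+tY^2+Z,\qquad v(Z)\ge0,
$$
in a maximal immediate extension $M$ of $K$, but not in $K$. By Hensel's lemma, we may take $Z=0$ after replacing $\eta$ by $\eta+1$ if necessary.

The smooth projective conic defined by $X^2-X+tY^2=\eta$ has no $K$-rational points, so $g=0$ and $\dta=2$. Its point over $M$ is generic, because $K$ is algebraically closed in $M$. It defines an immediate valuation $\mu$ on the function field. Since $K$ is defectless, $\gr_{K(P)}\ne\gr_K$ for all places $P$. Thus, $\mu$ is exceptional and both bounds of Theorem A are attained.

\section{Immediate valuations}\label{secImm}

In this section, $K$ is henselian and defectless of characteristic $p>0$, and $\mu$ is an immediate extension of $v$ to $F$.

\subsection{A dichotomy}
Since $\gr_F=\gr_K$, elements $c_l\in\kb$ which are valuation independent over $K$ remain so over $F^h$. In particular, $F^h$ and $\kb$ are linearly disjoint over $K$.

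Given $w\in\kb$, extend the $c_l$ to a valuation basis of a finite extension of $K$ containing $w$, and let $w_l\in K$ be the coordinate of $w$ at $c_l$. For all $f_l\in F$ we obtain
\begin{equation}\label{descent}
\mu\left(c_l(f_l-w_l)\right)\ge\mu\left(\sum\nolimits_ic_if_i-w\right)\quad\mbox{ for all }l.
\end{equation}
In particular, an element of $F$ is approximated by $K$ as well as it is by $\kb$.

For $h\in F^+\setminus\kb$, with $N$ as in Lemma \ref{weier}, consider the increasing bijection
$$
\ga_h\colon\gq\longrightarrow\gq,\qquad \ga_h(\rho)=\min\{\mu(\partial_jh)+j\rho\mid1\le j\le N\}.
$$
Since $I$ has no maximum, for all large $\rho\in I$ this minimum is attained at one and the same index $d(h)$, and at no other. This index plays the role of the relative approximation degree of \cite{KV}. We claim that
\begin{equation}\label{dist}
\{\mu(h-w)\mid w\in\kb\}=\ga_h(I).
\end{equation}
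Indeed, both sides are initial segments. By Lemmas \ref{limit} and \ref{weier}, $h\circ s$ maps a small ball $B(c,\rho)$ around $y$ onto $B(h(a),\ga_h(\rho))$, where $a=s(c)$. Lemma \ref{limit}, applied to $h-h(a)$, gives $\mu(h-h(a))\ge\ga_h(\rho)$. Conversely, given $w\in\kb$, the function $h-w$ has no zero on a sufficiently small ball, and then $\mu(h-w)=\vb(h(a)-w)<\ga_h(\rho)$.

\begin{lemma}\label{degone}
If $d(x)=1$ for some $x\in F\setminus K$, then $F^h=K(x)^h$.
\end{lemma}

\begin{proof}
Since $\partial_1x\ne0$, the extension $F^+/\kb(x)$ is separable. Let $\sigma$ be an automorphism of an algebraic closure of $F^+$ fixing $\kb(x)^h$. It preserves the valuation. Hence, $\sigma y$ lies in all balls around $y$, and $\sigma z=z(\sigma y)$. Since $\sigma x=x$, Lemma \ref{weier} (iii) gives $\sigma y=y$. Thus,
$$
F^h\subset\kb(y)^h\subset\kb(x)^h=K(x)^h\kb.
$$
Since $F^h$ and $\kb$ are linearly disjoint over $K$, this implies $F^h=K(x)^h$.
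\end{proof}

\begin{proposition}\label{dicho}
Suppose that $\mu$ is not henselian rational. Then there exist a convex subgroup $\Delta\subset\gq$, elements $r_1,r_2,\ep\in\gq/\Delta$, a pair $f=(f_1,f_2)\in F^2$, an element $\eta\in K$, and an additive polynomial
$$
R=R_0+\cdots+R_m,\qquad R_k=a_{1k}X_1^{p^k}+a_{2k}X_2^{p^k}\in K[X_1,X_2],
$$
with the following properties. Here, $\nu$ denotes $\mu$ modulo $\Delta$, and
$$
\|\xi\|=\min\{\nu(\xi_1)-r_1,\,\nu(\xi_2)-r_2\},\qquad \xi\in F^2.
$$
\begin{enumerate}
\item[(a)] $\nu(R_k(\xi))\ge\ep+p^k\|\xi\|$ for all $\xi\in F^2$, with equality if $k=m$.
\item[(b)] $\nu(R(f)-\eta)\ge\ep$.
\item[(c)] The values $\|f-\xi\|$, for $\xi\in K^2$, are negative and have no maximum.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{degone}, we have $d(x)>1$ for all $x\in F\setminus K$. Write $y=\sum_lc_lh_l$, with $h_l\in F$ and $c_l\in\kb$ valuation independent over $K$.

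Let us first determine the set $I$. Since $\sum c_l\partial_1h_l=1$, one of the terms $h=c_lh_l$ satisfies $\mu(\partial_1h)\le0$. Let $d=d(h)>1$. Multiplying $y$ and all $c_l$ by a constant $\lambda$ adds $(1-d)\vb(\lambda)$ to $\mu(\partial_dh)$, and does not change $\partial_1h$. Thus, we may assume that $\mu(\partial_dh)=0$. For all large $\rho\in I$ we get
$$
d\rho=\ga_h(\rho)<\mu(\partial_1h)+\rho\le\rho,
$$
so that $I$ consists of negative elements. By (\ref{descent}) and (\ref{dist}), we have $I\subset\ga_h(I)=dI$. Hence, $I$ is stable under division by $d$. It follows that
$$
I=\{\rho\in\gq\mid\rho<\Delta\},
$$
for a proper convex subgroup $\Delta\subset\gq$. This defines $\nu$.

For $h\in F^+$, let $r(h)=\min\{\nu(\partial_jh)\mid j\ge1\}$, which is $\infty$ if $h\in\kb$. If $h\notin\kb$, this minimum exists and is attained only for $j\le N$. Indeed, for $j>N$ and large $\rho\in I$, Lemmas \ref{limit} and \ref{weier} give $\mu(\partial_jh)+j\rho>\ga_h(\rho)\ge\ga_h(0)+N\rho$, and $\rho$ is negative modulo $\Delta$. Now, (\ref{dist}) says that for all $\alpha\in\gq/\Delta$,
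\begin{equation}\label{radius}
\nu(h-w)\ge\alpha\ \mbox{ for some }w\in\kb\quad\Longleftrightarrow\quad\alpha<r(h).
\end{equation}
If $h\in F$, we may take $w\in K$ by (\ref{descent}). In particular, $\nu(h)<r(h)$ for $h\ne0$, and the extensions $F/K$ and $F^+/\kb$ are immediate with respect to $\nu$. Let $\gr\subset\gr'$ be the graded algebras of $(K,\nu)$ and $(\kb,\nu)$.

To each $h\in F^+\setminus\kb$ we attach the polynomial
$$
A_h=\sum_{j\ge1,\ \nu(\partial_jh)=r(h)}\inn_\nu(\partial_jh)\,U^j\ \in\gr'[U].
$$
It is homogeneous of grade $r(h)$, if $U$ is given grade zero. Its degree in $U$ is $d(h)$, and $A_{h^p}=A_h^p$.

The polynomial $A_h$ is additive. Otherwise, it would contain a term $U^j$ with $\binom{j}{i}\ne0$ in $K$ for some $0<i<j$. From $\partial_{j-i}\partial_ih=\binom{j}{i}\partial_jh$ we would get $r(\partial_ih)\le r(h)\le\nu(\partial_ih)$, which is impossible.

The polynomials $A_h$, for $h\in F\setminus K$, are the nonzero homogeneous elements of a graded $\gr$-submodule $\mm\subset\gr'[U]$.\e

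\noindent{\bf Claim. }The mapping $\gr'\otimes_{\gr}\mm\to\gr'[U]$ is injective, and its image contains $U$.\e

A nonzero homogeneous element of the source, of grade $\alpha$, can be written as $\sum\inn_\nu(b_l)\otimes A_{x_l}$, where the $b_l\in\kb$ are valuation independent over $K$ and $r(b_lx_l)=\alpha$ for all $l$. If it lies in the kernel, then $r(\sum b_lx_l)>\alpha$. By (\ref{radius}) and (\ref{descent}), this implies $r(b_lx_l)>\alpha$, a contradiction. Similarly, $r(y)=0$ implies $r(c_lh_l)\ge0$ for all $l$. Thus, $U=A_y$ is the sum of those $A_{c_lh_l}$ which have grade zero. This proves the Claim.

Suppose that any two homogeneous elements of $\mm$ with the same degree in $U$ had leading coefficients proportional over $\gr$. Then each finitely generated graded submodule of $\mm$ would have a basis with pairwise different degrees in $U$. All these degrees are greater than one, which contradicts the Claim. Hence, there exist $f_1,f_2\in F\setminus K$ such that $d(f_1)=d(f_2)$ and the quotient $\theta$ of the leading coefficients of $A_{f_1}$ and $A_{f_2}$ does not belong to $\gr$.

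The $2n+2$ polynomials $A_{f_i}^{p^k}$, for $i=1,2$ and $0\le k\le n$, lie in the module of additive polynomials of degree at most $p^nd(f_1)$. This module has rank $n+1+\log_pd(f_1)$ over $\gr'$. For large $n$, they are dependent over $\gr'$, hence over $\gr$ by the Claim. Take a homogeneous relation
$$
\sum_{i=1,2}\ \sum_{k=0}^m\inn_\nu(a_{ik})A_{f_i}^{p^k}=0,\qquad a_{ik}\in K,\quad(a_{1m},a_{2m})\ne(0,0).
$$
Let $\ep$ be its grade, and $r_i=r(f_i)$. This defines $R$, and the inequalities in (a) hold by homogeneity.

Comparing leading coefficients, we get $\inn_\nu(a_{1m})\theta^{p^m}+\inn_\nu(a_{2m})=0$. If the inequality in (a) were strict for $k=m$ and some $\xi\ne0$, then $\theta=\inn_\nu(\xi_1/\xi_2)$ would belong to $\gr$. This proves (a). The relation says that $r(R(f))>\ep$. Therefore, (b) and (c) follow from (\ref{radius}).
\end{proof}\e

From (a), (b) and (c) we deduce
\begin{equation}\label{residual}
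\nu(R(\xi)-\eta)=\ep+p^m\|f-\xi\|<\ep\quad\mbox{ for all }\xi\in K^2.
\end{equation}

\noindent{\bf Proof of Theorem B (i). }Suppose that $F^h=K(x)^h$. In Section \ref{subsecParam} we may take $y=x$, and $z\in F$ with $F=K(x,z)$. By (\ref{descent}), every ball around $x$ contains some $b\in K$. For $b\in B_0\cap K$ we have $z(b)\in K$ by Hensel's lemma, so that $\deg s(b)=1$. By Lemma \ref{limit}, $\mu$ is ordinary.

Conversely, suppose that $\mu$ is ordinary but not henselian rational. Let $S$ consist of the nonzero elements among $f_1$, $f_2$ and $R(f)-\eta$. The corresponding place $P$ satisfies $\gr_{K(P)}=\gr_K$, hence $K(P)=K$. By (b), the pair $\xi=f(P)$ contradicts (\ref{residual}).

The last assertion follows from Theorem A (ii).\hfill{$\Box$}

\subsection{Two lemmas on valued vector spaces}
To rule out (\ref{residual}) over an Abhyankar function field, we shall confine the problem to a finite-dimensional space over the ground field. The first lemma is immediate if this field is maximal. See \cite{CKR} for related results.

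\begin{lemma}\label{separated}
Let $H$ be an Abhyankar function field over a henselian defectless field $k$. Then every finite-dimensional $k$-subspace of $H$ is split.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Indeed, a $k$-subspace of $H$ lies in the $k'$-span of a valuation basis of its $\bar k$-span in $H\bar k$, for some finite extension $k'/k$, and this $k'$-span is split over $k$.

By \cite{KK05}, there is a transcendence basis $T=(T_1,\dots,T_n)$ of $H/k$, whose monomials are valuation independent, such that $H^h/k(T)^h$ is unramified. Consider the Taylor homomorphism
$$
\tau\colon H\longrightarrow H[[U_1,\dots,U_n]],\qquad T_i\longmapsto T_i(1+U_i).
$$
We have $\tau(h)\in h\,\oo_H[[U]]$ for all $h\in H$. This is clear on $k[T]$, hence on $k(T)$, and it extends to $H$ because $\oo_H$ is formally \'etale over $\oo_{k(T)}$.

The homomorphism induced by $\tau$ on $\gr_H$ is the Taylor expansion with respect to $\inn T$. This is a separating transcendence basis of the regular extension $\operatorname{Frac}\gr_H$ of $\operatorname{Frac}\gr_k$. Hence, elements which are independent over $\gr_k$ have expansions which are independent over $\gr_H$.

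Let $w_1,\dots,w_m\in H$ be valuation independent over $k$. By the above, the matrix of coefficients of the series $\tau(w_i)/w_i$ has an $m\times m$ minor which is a unit of $\oo_H$. By inverting it, we get $k$-linear mappings $\pi_i\colon H\to H$ such that
$$
\pi_i(w_i)=1,\qquad \pi_i(w_j)=0\ \ (j\ne i),\qquad v(\pi_i(h))\ge v(h)-v(w_i).
$$

It suffices to show that each $h\in H$ has a best approximation in $\sum kw_i$. The element $\pi_i(h)$ has a best approximation $c_i\in k$; otherwise, it would generate an immediate transcendental extension of $k$ inside $H$. Take any $c_i'\in k$, and let $\ga=v(h-\sum c_i'w_i)$. Then
$$
v(\pi_i(h)-c_i)\ge v(\pi_i(h)-c_i')\ge\ga-v(w_i).
$$
Thus, $v((c_i-c_i')w_i)\ge\ga$ for all $i$, and $v(h-\sum c_iw_i)\ge\ga$.
\end{proof}

\begin{lemma}\label{fixed}
Let $k$ be elementarily maximal, and let $(W,\omega)$ be a split $k$-vector space with values in a nontrivial divisible ordered group $\Lambda\supset vk$. Let $L_1,\dots,L_m\colon W\to W$ be additive mappings such that
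$$
L_s(c^{p^s}w)=c\,L_s(w),\qquad \omega(L_s(w))\ge\omega(w)/p^s,
$$
for all $c\in k$, $w\in W$. Then, for each $w_0\in W$ there is $w\in W$ with
$$
\omega\left(w+L_1(w)+\cdots+L_m(w)-w_0\right)\ge0.
$$
\end{lemma}

\begin{proof}
By means of a valuation basis, identify $W$ with $k^n$, so that $\omega(c)=\min\{v(c_i)-\beta_i\}$ for some $\beta\in\Lambda^n$. The $j$-th coordinate of $L_s(c)$ is $\sum_i\lambda_{sij}(c_i)$, for certain additive mappings $\lambda_{sij}\colon k\to k$. Define
$$
\kappa_{sij}=\min\nolimits_b\left\{v(\lambda_{sij}(b))-v(b)/p^s\right\},
$$
where $b$ runs over a valuation basis of $k/k^{p^s}$. Then $v(\lambda_{sij}(c))\ge\kappa_{sij}+v(c)/p^s$ for all $c\in k$. By our assumption, $\beta$ belongs to the polyhedron
$$
\Pi=\left\{x\in\Lambda^n\mid x_j\le\kappa_{sij}+x_i/p^s\ \mbox{ for all }s,i,j\right\}.
$$

Let $J$ be the set of indices $j$ for which $x_j$ is bounded above on $\Pi$. By Fourier--Motzkin elimination, for $j\in J$ the coordinate $x_j$ attains a maximum $\rho_j\ge\beta_j$, which belongs to $vk\otimes\Q$. Since $\Pi$ is closed under coordinatewise maxima, these maxima are attained simultaneously. Thus,
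\begin{equation}\label{contract}
v(\lambda_{sij}(c))-\rho_j\ge(v(c)-\rho_i)/p^s\quad\mbox{ for all }i,j\in J,\ c\in k.
\end{equation}

Draw an arrow $i\to j$ whenever some $\lambda_{sij}$ is nonzero. All cycles lie in $J$, and no arrow leaves $J$. Therefore, the coordinates $j\notin J$ of the equation $w+\sum L_s(w)=w_0$ can be solved exactly, one after another. For the remaining coordinates, we need to find $c\in k^J$ such that
$$
c\equiv c_0-\lambda(c)\pmod{\mathcal B},\qquad \mathcal B=\{c\in k^J\mid v(c_j)\ge\rho_j\mbox{ for all }j\},
$$
where $c_0\in k^J$ is given and $\lambda(c)_j=\sum_s\sum_{i\in J}\lambda_{sij}(c_i)$.

Each $\lambda_{sij}$ is determined by its values on a finite basis of $k/k^{p^s}$. Hence, once $m$, $\#J$ and the denominators of the $\rho_j$ are fixed, the solvability of all such systems satisfying (\ref{contract}) is expressed by a first-order sentence. Thus, we may assume that $k$ is maximal.

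In this case, $u(c)=\max(\{0\}\cup\{\rho_j-v(c_j)\mid j\in J\})$ defines a spherically complete ultrametric on $k^J/\mathcal B$. By (\ref{contract}), we have $u(\lambda(c))\le u(c)/p$. Hence, $c\mapsto c_0-\lambda(c)$ is strictly contracting, and it has a fixed point by the ultrametric fixed point theorem \cite{PC}.
\end{proof}

\subsection{Abhyankar base fields}\mbox{}\e

\noindent{\bf Proof of Theorem B (ii). }Let $K=H^h$, where $H$ is an Abhyankar function field over the elementarily maximal field $k$. Then $K$ is defectless and $[K:K^p]<\infty$. Suppose that $\mu$ is not henselian rational. Take the data of Proposition \ref{dicho}, and let $q=p^m$.

By (a), the elements $b_1=a_{1m}$ and $b_2=a_{2m}$ are valuation independent over $K^q$, with respect to $\nu$. Since $K/K^q$ is split for $v$, it is split for $\nu$. Extend $b_1,b_2$ to a valuation basis $(b_l)$ for $\nu$, and define
$$
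C\colon K\longrightarrow K^2,\qquad \sum\nolimits_lb_lh_l^q\longmapsto(h_1,h_2).
$$
Then $C\circ R_m$ is the identity of $K^2$, and $\|C(h)\|\ge(\nu(h)-\ep)/q$. For $1\le s\le m$, the mapping $L_s=C\circ R_{m-s}$ satisfies
\begin{equation}\label{Ls}
L_s(c^{p^s}\xi)=c\,L_s(\xi),\qquad\|L_s(\xi)\|\ge\|\xi\|/p^s.
\end{equation}

After replacing $H$ by a finite extension inside $K$, we may assume that it contains $\eta$, all $a_{ik}$ and all $b_l$. Since $[H:H^q]=[K:K^q]$, we have $C(H)\subset H^2$.\e

\noindent{\bf Claim. }There is a finite-dimensional $k$-subspace $V\subset H$ such that $V^2$ contains $C(\eta)$ and is stable under all $L_s$.\e

Let $Y$ be a projective model of $H/k$, and let $\varphi$ be its $q$-th power Frobenius. It is finite because $[k:k^p]<\infty$. Each component of $C$ is an $\oo_Y$-linear mapping from the coherent sheaf $\varphi_*\oo_Y$ to the constant sheaf $H$. Hence, its image lies in $\oo_Y(E)$, for some effective Cartier divisor $E$. Denote $V_n=H^0(Y,\oo_Y(nE))$. By the projection formula, $C(V_{qn})\subset V_{n+1}^2$. Enlarge $E$ so that $V_1$ contains $\eta$ and all $a_{ik}$. For $s\ge1$,
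$$
R_{m-s}(V_4^2)\subset V_{4q/p+1}\subset V_{3q}.
$$
Thus, $V=V_4$ satisfies the Claim.

Lift $r_1,r_2$ to $\tilde r_1,\tilde r_2\in\gq$, and put $\omega(\xi)=\min\{v(\xi_i)-\tilde r_i\}$. By Lemma \ref{separated}, $(V^2,\omega)$ is split over $k$, hence over each $k^{p^s}$. By applying (\ref{Ls}) to the elements of finitely many valuation bases, we find $0\le\kappa\in\Delta$ such that $\omega(L_s(\xi))\ge\omega(\xi)/p^s-\kappa$ for all $s$ and all $\xi\in V^2$. Then $\omega+2\kappa$ satisfies the hypotheses of Lemma \ref{fixed}. Since $C\circ R=\operatorname{id}+\sum L_s$, we obtain $\xi\in V^2$ with
$$
\|C(R(\xi)-\eta)\|\ge0.
$$

Let $\sigma=\|f-\xi\|<0$. By (c), there is $\xi'\in K^2$ with $\|f-\xi'\|>\sigma$, and then $\|\xi-\xi'\|=\sigma$. By (\ref{residual}), we have $\|C(R(\xi')-\eta)\|>\sigma$. By subtracting, we get
$$
\|C(R(\xi-\xi'))\|>\sigma.
$$
On the other hand, $\|L_s(\xi-\xi')\|>\sigma$ for all $s$ by (\ref{Ls}), so that $\|C(R(\xi-\xi'))\|=\sigma$. This contradiction ends the proof.\hfill{$\Box$}

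\section{Existential closedness}\label{secEC}

We shall reduce Theorem C to the following result of Kuhlmann.

\begin{theorem}\cite{K16}\label{abh}
Let $K$ be henselian and defectless, and let $F/K$ be an Abhyankar function field with $vK\prec_\exists vF$ and $Kv\prec_\exists Fv$. Then $(K,v)\prec_\exists(F,v)$.
\end{theorem}

The reduction removes one transcendental element at a time.

\begin{lemma}\label{special}
Let $K\subset B\subset F$ be valued fields, with $F/B$ a function field in one variable. Suppose that the valuation of $FB^h\subset F^h$ is ordinary over $B^h$. Let $\psi$ be a quantifier-free formula over $K$, satisfied by a tuple $x$ in $F$. Then $\psi$ is satisfied in a finite valued extension $F'$ of $B$ such that $vF'$ and $F'v$ embed in $vF$ and $Fv$, over $vB$ and $Bv$, respectively.
\end{lemma}

\begin{proof}
Let $S$ consist of the nonzero elements among the coordinates of $x$ and the values at $x$ of the polynomials occurring in $\psi$. Take $P$ and $\iota$ as in the definition of ordinary valuation. The embedding $\iota$ preserves values, because they are all torsion over $vB$. Hence, each polynomial in $\psi$ has the same value, finite or infinite, at $x$ and at $x(P)$. Thus, we may take $F'=B(x(P))$.
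\end{proof}\e

\noindent{\bf Proof of Theorem C. }Let $\psi$ be a quantifier-free formula over $K$ which is satisfied in $F$. We want to show that it is satisfied in $K$. The conditions $vK\prec_\exists vF$ and $Kv\prec_\exists Fv$ are inherited by the field $F'$ of Lemma \ref{special}.

Suppose that $m>0$. By Theorem A (i), Lemma \ref{special} applies to $B=F_{m-1}$. The field $F'$ is finite over $F_{m-1}$, so it admits a chain of the same kind, obtained by deleting $F_m$ and replacing $F_{m-1}$ by $F'$. By induction, we may assume that $m=0$.

By Theorem \ref{abh}, we may also assume that $F/K$ has transcendence defect one. Choose $T\subset F$ formed by lifts of a basis of $(vF/vK)\otimes\Q$ and of a transcendence basis of $Fv/Kv$. Then $K(T)/K$ is Abhyankar, $F/K(T)$ has transcendence degree one, and $\gr_F$ is algebraic over $\gr_{K(T)}$.

If $[\gr_F:\gr_{K(T)}]=\infty$, then Lemma \ref{special} applies to $B=K(T)$, again by Theorem A (i). The resulting field $F'$ is Abhyankar over $K$, and Theorem \ref{abh} ends the proof.

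Suppose that this degree is finite. Then $vF/vK$ and $Fv/Kv$ are finitely generated. By existential closedness, the former is torsion-free and the latter is separable. Hence, we may choose $T$ so that $vK(T)=vF$ and $Fv/K(T)v$ is finite and separable. By Hensel's lemma, there is a finite extension $B$ of $K(T)$ inside $F^h$ with $Bv=Fv$. The extension $FB^h/B^h$ is immediate, so its valuation is ordinary by Theorem B. By Lemma \ref{special}, applied to $FB/B$, the formula $\psi$ is satisfied in a finite extension of $B$ to which Theorem \ref{abh} applies.\hfill{$\Box$}

\begin{corollary}
Let $K\subset L$ be models of the theory of $(\F_q((t)),v,t)$. If all finitely generated subextensions of $L/K$ have transcendence defect at most one, then $(K,v)\prec_\exists(L,v)$.
\end{corollary}

\begin{proof}
The residue fields coincide. The value groups are $\Z$-groups with the same least positive element, so that $vK\prec vL$. Thus, Theorem C applies to every finitely generated subextension.
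\end{proof}

\begin{corollary}
Let $K$ be a maximal field of characteristic $p>0$, with $[K:K^p]<\infty$. Let $L/K$ be a valued extension of transcendence degree at most two, with $vK\prec_\exists vL$ and $Kv\prec_\exists Lv$. Then $(K,v)\prec_\exists(L,v)$.
\end{corollary}

\begin{proof}
Suppose that a finitely generated subextension $F/K$ had transcendence defect two. Then $vF/vK$ would be torsion and $Fv/Kv$ algebraic. By existential closedness, $F/K$ would be immediate, against the maximality of $K$. Thus, Theorem C applies.
\end{proof}

\end{document}
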